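\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}
\title[Superlinear elliptic inequalities: an elementary proof]
{An elementary proof of the existence criterion for superlinear
elliptic inequalities on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a Radon measure on a complete manifold with volume doubling
and Li--Yau type bounds for the Green function $G$, and let $q>1$.
Grigor'yan, Sun and Verbitsky found two explicit conditions on $\sigma$ that
characterize the solvability of $u\geq G(u^{q}\sigma)$, the integral form of
$-\Delta u\geq \sigma u^{q}$. We give a short proof of their theorem that uses
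only Tonelli's theorem and one-variable calculus. One condition comes from
a first order differential inequality for the tail of the potential, and the
other from a telescoping sum. We also give a short proof of their criterion in
terms of the level sets of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a Riemannian manifold that is connected, complete,
non-compact and non-parabolic. We write $d$ for its distance, $B(x,r)$ for
its open balls, $\mu$ for its volume, and $G(x,y)$ for the minimal Green
function of the Laplace--Beltrami operator. The potential of a measure
$\nu\geq0$ is $G\nu(x)=\int_M G(x,y)\,d\nu(y)$. Given $q>1$ and a Radon measure
$\sigma\geq 0$, we study the inequality
\begin{equation}\label{int}
u(x)\geq \int_M G(x,y)\,u(y)^{q}\,d\sigma(y),\qquad x\in M,
\end{equation}
which is the integral form of $\Delta u+\sigma u^{q}\leq0$. A \emph{positive
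solution} is a lower semicontinuous function $u:M\to(0,\infty]$,
$u\not\equiv\infty$, for which \eqref{int} holds at every point.

The main result requires two hypotheses. The first is volume doubling,
\begin{equation}\tag{VD}\label{VD}
\mu(B(x,2r))\leq C_D\,\mu(B(x,r)),\qquad x\in M,\ r>0,
\end{equation}
and the second is the Green function estimate
\begin{equation}\tag{GLY}\label{GLY}
G(x,y)\approx\int_{d(x,y)}^{\infty}\frac{t\,dt}{\mu(B(x,t))},\qquad x,y\in M.
\end{equation}
Here $\approx$ stands for two-sided bounds with constant factors. Both
hypotheses are valid when the Ricci curvature is non-negative (see \cite{LY}).
The following theorem is due to Grigor'yan, Sun and Verbitsky
\cite[Theorem 1.1]{GSV}.

\begin{theorem}\label{main}
Let $M$ satisfy \eqref{VD} and \eqref{GLY}. For $o\in M$ and $r_0>0$, consider
the conditions
\begin{equation}\label{c1}
\int_{r_0}^{\infty}\left[\int_r^{\infty}\frac{t\,dt}{\mu(B(o,t))}\right]^{q-1}
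\frac{\sigma(B(o,r))}{\mu(B(o,r))}\,r\,dr<\infty
\end{equation}
and
\begin{equation}\label{c2}
\sup_{r>r_0}\ \sup_{x\in B(o,r)}
\left[\int_0^{r}\frac{\sigma(B(x,t))}{\mu(B(x,t))}\,t\,dt\right]
\left[\int_r^{\infty}\frac{t\,dt}{\mu(B(o,t))}\right]^{q-1}<\infty.
\end{equation}
If \eqref{int} has a positive solution, then both conditions hold for every
$o$ and $r_0$. If both hold for some $o$ and $r_0$, then \eqref{int} has a
positive solution.
\end{theorem}

The purpose of this paper is to give an elementary proof of Theorem
\ref{main}. In \cite{GSV}, the necessity part has several stages. The
inequality is first turned into an equation, and then into a pointwise test
for the truncated Green function, by means of theorems from \cite{GV1,GV2}.
Weighted norm inequalities and a duality argument then lead to \eqref{c1}, and
an infinite Moser type iteration leads to \eqref{c2}. Sufficiency is obtained
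through the 3G-inequality and the level sets of $G$. Versions of the theorem
are known for the fractional Laplacian \cite{GHS} and for graphs \cite{GHHS};
the graph version is also derived from a pointwise test for the Green function.

None of these stages is needed here. If $u$ is a solution and
$\omega=u^{q}\sigma$, then \eqref{VD} and \eqref{GLY} show at once that
\[
u\geq c\,w(r)\ \text{ on }B(x,r),\qquad\text{where }\
w(r)=\int_r^{\infty}\frac{\omega(B(x,t))}{\mu(B(x,t))}\,t\,dt .
\]
Inserting this bound back into $\omega=u^q\sigma$ gives
\[
-w'(r)\geq c\,w(r)^{q}\,\frac{\sigma(B(x,r))}{\mu(B(x,r))}\,r,
\]
and separation of variables yields \eqref{c2}. The same lower bound, used on
dyadic annuli, yields \eqref{c1}. For sufficiency we cut one integral in two.
The proof quotes no result of potential theory, not even the maximum principle
or the Harnack inequality.

Some ingredients have a history. Kalton and Verbitsky \cite{KV} split a
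potential into a near part and a tail, and used the fact that the tail varies
little on a ball; Lemma \ref{shift} below is a form of this fact. Our estimate
\eqref{inf} is of the type of their ``infinitesimal inequality'', which they
obtained by iteration. Telescoping a negative power of the mass $\omega(B(o,r))$
is a familiar device in Liouville theorems. Qin and Sun \cite{QS} recently
combined it with test functions to prove Conjecture 1 of \cite{GSV}, a
non-existence statement for $\sigma=\mu$ on arbitrary complete manifolds (see
\cite{Ch} for the fractional case). The solution that we exhibit is, up to
bounded factors, the truncated Green function used in \cite{GSV}. What is new
here, as far as we know, is the direct derivation of both conditions from the
lower bound $u\geq cw$.

In \cite{GSV}, Theorem \ref{main} is deduced from a criterion
\cite[Theorem 1.6]{GSV} whose necessity part holds without \eqref{VD} and
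\eqref{GLY}. Its sufficiency part assumes that, for some $\kappa>0$,
\begin{equation}\tag{3G}\label{3G}
\frac1{G(x,z)}\leq\frac{\kappa}{G(x,y)}+\frac{\kappa}{G(y,z)},
\qquad x,y,z\in M.
\end{equation}
Although we do not use this criterion, we give a short proof of it as well.

\begin{theorem}\label{level}
For $o\in M$ and $a>0$, put $A_r=\{y\in M: G(o,y)>1/r\}$ and consider the
conditions
\begin{equation}\label{l1}
\int_M\min\big(G(o,y),1/a\big)^{q}\,d\sigma(y)<\infty
\end{equation}
and
\begin{equation}\label{l2}
\sup_{r>a}\ \sup_{x\in M}\ r^{1-q}\int_{A_r}G(x,y)\,d\sigma(y)<\infty.
\end{equation}
If \eqref{int} has a positive solution, then both conditions hold for every
$o$ and $a$. If both hold for some $o$ and $a$, and $G$ satisfies \eqref{3G},
then \eqref{int} has a positive solution.
\end{theorem}

Section \ref{sec-ex} contains an example that separates \eqref{c1} from
\eqref{c2}. Two elementary lemmas are proved in Section \ref{sec-pre}, and
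Theorem \ref{main} is proved in Section \ref{sec-main}. Section
\ref{sec-level}, which is independent of the others, contains the proof of
Theorem \ref{level}.

The letters $C,c$ denote positive constants that may change from line to line.
They may depend on the fixed data $M,q,\sigma,u,o,r_0,a$, but never on the
variables $x,y,r,t,j$.

\section{An example}\label{sec-ex}

\begin{example}
Take $M=\mathbb{R}^n$ with $n\geq3$, $o=0$, and $d\sigma=|x|^{b}dx$ with
$b>-n$. The integrand in \eqref{c1} is a multiple of $r^{b+1-(n-2)(q-1)}$.
The supremum over $x$ of the first bracket in \eqref{c2} is infinite if
$b\leq-2$, and is comparable to $r^{b+2}$ if $b>-2$. Hence
\[
\eqref{c1}\iff b+2<(n-2)(q-1),\qquad
\eqref{c2}\iff 0<b+2\leq(n-2)(q-1).
\]
Thus neither condition implies the other. This is why the proof of necessity
below treats them separately.
\end{example}

\section{Preliminaries}\label{sec-pre}

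In this section and the next, \eqref{VD} and \eqref{GLY} are in force. For
$x\in M$ and a Radon measure $\nu\geq0$, set
\begin{gather*}
k(x,t)=\frac{t}{\mu(B(x,t))},\qquad R(x,r)=\int_r^{\infty}k(x,t)\,dt,\\
T_\nu(x,r)=\int_r^{\infty}\nu(B(x,t))\,k(x,t)\,dt .
\end{gather*}
The function $k(x,\cdot)$ is locally bounded on $(0,\infty)$. For $r>0$, the
number $R(x,r)$ is positive and finite, being comparable to $G(x,y)$ with
$d(x,y)=r$. By \eqref{GLY} and Tonelli's theorem,
\begin{equation}\label{rep}
G\nu(x)\approx\int_M\int_{d(x,y)}^{\infty}k(x,t)\,dt\,d\nu(y)=T_\nu(x,0).
\end{equation}

The doubling property enters only through the following lemma.

\begin{lemma}\label{shift}
If $r>0$ and $d(x,y)\leq r$, then
\[
T_\nu(x,r)\leq C\,T_\nu(y,2r)\qquad\text{and}\qquad R(x,r)\leq C\,R(y,2r),
\]
where $C$ depends only on $C_D$.
\end{lemma}

\begin{proof}
For $t\geq r$ we have $B(x,t)\subset B(y,2t)\subset B(x,4t)$. Hence
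$\nu(B(x,t))\leq\nu(B(y,2t))$ and, by \eqref{VD},
$k(x,t)\leq C_D^2\,k(y,2t)$. It remains to integrate over $t>r$.
\end{proof}

Given $o\in M$ and $r_0>0$, we write
\[
R(r)=R(o,r),\qquad m(x)=R\big(\max(d(o,x),r_0)\big).
\]
The function $m$ is positive, bounded and continuous. Lemma \ref{shift} with
$x=y=o$ gives
\begin{equation}\label{dbl}
R(2r)\leq R(r)\leq C\,R(2r),\qquad r>0.
\end{equation}

\begin{lemma}\label{mq}
Condition \eqref{c1} is equivalent to $\int_M m^{q}\,d\sigma<\infty$.
\end{lemma}

\begin{proof}
Since $R'=-k(o,\cdot)$ a.e.\ and $R(\infty)=0$, we have
\[
m(y)^{q}=q\int_{r_0}^{\infty}\mathbf{1}_{B(o,r)}(y)\,R(r)^{q-1}k(o,r)\,dr.
\]
Integrating against $\sigma$, we see that $\int_M m^q\,d\sigma$ is $q$ times
the integral in \eqref{c1}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\begin{proof}[Proof of necessity]
Let $u$ be a positive solution, and let $o$ and $r_0$ be arbitrary. We may
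assume that $\sigma\neq0$, so that $\omega=u^{q}\sigma\neq0$. Pick $x_0$ with
$u(x_0)<\infty$. Then $G\omega(x_0)<\infty$, and $G(x_0,\cdot)$ is bounded away
from zero on every ball, so $\omega$ is finite on balls. Write $T=T_\omega$.

By Lemma \ref{shift}, \eqref{rep} and \eqref{int}, we have
$T(x,r)\leq CT(y,0)\leq CG\omega(y)\leq Cu(y)$ whenever $d(x,y)<r$. Thus
\begin{equation}\label{key}
u\geq c\,T(x,r)\quad\text{on }B(x,r),\qquad x\in M,\ r>0.
\end{equation}
Evaluating at $x_0$, we see that $T(x,r)$ is finite for $r>d(x,x_0)$, and hence
for all $r>0$. It is positive because $\omega\neq0$. Fix $r_1\geq r_0$ with
$\omega(B(o,r_1))>0$.

\smallskip
\emph{Condition \eqref{c2}.} Fix $x\in M$. The function $w(t)=T(x,t)$ is
positive and locally Lipschitz on $(0,\infty)$. By \eqref{key}, for almost
every $t$,
\[
-w'(t)=k(x,t)\int_{B(x,t)}u^{q}\,d\sigma
\geq c\,w(t)^{q}\,\sigma(B(x,t))\,k(x,t).
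\]
Dividing by $w^{q}$ and integrating, we obtain
\begin{equation}\label{inf}
\int_0^{r}\sigma(B(x,t))\,k(x,t)\,dt
\leq C\int_0^r\frac{-w'(t)}{w(t)^{q}}\,dt\leq C\,w(r)^{1-q}.
\end{equation}
If $r>r_0$ and $x\in B(o,r)$, then Lemma \ref{shift} gives
\[
w(r)\geq T(x,2r)\geq c\,T(o,r)
\geq c\,\omega(B(o,r_1))\,R(\max(r,r_1))\geq c\,R(r),
\]
where the last step uses $R(\max(r,r_1))/R(r)\geq R(r_1)/R(r_0)$. Together with
\eqref{inf}, this proves \eqref{c2}.

\smallskip
\emph{Condition \eqref{c1}.} For $j\geq0$, put $B_j=B(o,2^{j}r_1)$ and
$a_j=\omega(B_j)\in(0,\infty)$. For $j\geq1$, it follows from \eqref{key} and
\eqref{dbl} that
\[
u\geq c\,T(o,2^{j}r_1)\geq c\,a_jR(2^{j}r_1)\geq c\,a_j\,m
\qquad\text{on }B_j\setminus B_{j-1}.
\]
Therefore
\[
\int_{B_j\setminus B_{j-1}}m^{q}\,d\sigma
\leq\frac{C}{a_j^{q}}\int_{B_j\setminus B_{j-1}}u^q\,d\sigma
= C\,\frac{a_j-a_{j-1}}{a_j^{q}}
\leq C\int_{a_{j-1}}^{a_j}\frac{ds}{s^{q}}.
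\]
Summing over $j$ gives $\int_{M\setminus B_0}m^{q}\,d\sigma\leq Ca_0^{1-q}$.
Since $m$ is bounded and $\sigma(B_0)<\infty$, Lemma \ref{mq} yields
\eqref{c1}.
\end{proof}

\begin{proof}[Proof of sufficiency]
Assume \eqref{c1} and \eqref{c2}. By Lemma \ref{mq}, the measure
$\nu=m^{q}\sigma$ is finite. Fix $x\in M$ and put $\rho=\max(d(o,x),r_0)$, so
that $m(x)=R(\rho)$. Every $y\in B(x,\rho/2)$ satisfies
$\max(d(o,y),r_0)\geq\rho/2$, and so $m(y)\leq CR(\rho)$ by \eqref{dbl}.
Cutting the integral $T_\nu(x,0)$ in \eqref{rep} at $t=\rho/2$, we get
\[
G\nu(x)\leq C\,R(\rho)^{q}\int_0^{\rho/2}\sigma(B(x,t))\,k(x,t)\,dt
+C\,\nu(M)\,R(x,\rho/2).
\]
By \eqref{c2} with $r=2\rho$ and by \eqref{dbl}, the integral on the right is
at most $CR(\rho)^{1-q}$. Two applications of Lemma \ref{shift} give
\[
R(x,\rho/2)\leq CR(x,\rho)\leq CR(o,2\rho)\leq CR(\rho).
\]
Hence $G(m^{q}\sigma)\leq C_0\,m$ on $M$ for some constant $C_0>0$, and
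$u=C_0^{-1/(q-1)}m$ is a positive solution of \eqref{int}.
\end{proof}

\section{Proof of Theorem \ref{level}}\label{sec-level}

We now drop \eqref{VD} and \eqref{GLY}. For $o\in M$ and $r>0$, put
\[
m_r=\min\big(G(o,\cdot),1/r\big).
\]
This function is positive, continuous and superharmonic. Besides the symmetry
of $G$ and the local Harnack inequality (see \cite{G}), we use two classical
facts of linear potential theory (see \cite{H}).
\begin{itemize}
\item \emph{Domination principle.} If $h>0$ is continuous and superharmonic on
$M$, and a Radon measure $\nu\geq0$ satisfies $G\nu\leq h$ on
$\operatorname{supp}\nu$, then $G\nu\leq h$ on $M$. (The case of compact support
implies the general case by monotone convergence.)
\item \emph{Riesz representation.} A non-negative superharmonic function that
is bounded above by $G(o,\cdot)$ is the potential of a Radon measure. In
particular, $m_r=G\lambda_r$ for some $\lambda_r\geq0$.
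\end{itemize}

The next lemma is a variant of the estimate that \cite{GSV} takes from
\cite[Theorem 5.1]{GV2}. Its proof is a level set form of the concave
substitution used by Brezis and Cabr\'e \cite{BC} and in \cite{GV1}.

\begin{lemma}\label{dom}
Let $u$ be a positive solution of \eqref{int}, and let $h$ be a continuous
superharmonic function with $0<h\leq u$. Then
\[
G(h^{q}\sigma)\leq\frac{q}{q-1}\,h\quad\text{on }M.
\]
\end{lemma}

\begin{proof}
The measure $\omega=u^{q}\sigma$ is finite on compact sets because
$G\omega\not\equiv\infty$. In particular, $u<\infty$ $\sigma$-a.e. For
$t\geq1$ the set $E_t=\{u\leq th\}$ is closed, and on it
$G(\mathbf{1}_{E_t}\omega)\leq u\leq th$. By the domination principle,
$G(\mathbf{1}_{E_t}\omega)\leq th$ on $M$. Since $h^q\sigma=(h/u)^q\omega$ and
$(h/u)^{q}=q\int_1^{\infty}\mathbf{1}_{E_t}\,t^{-q-1}dt$, we obtain
\[
G(h^{q}\sigma)=q\int_1^{\infty}G(\mathbf{1}_{E_t}\omega)\,\frac{dt}{t^{q+1}}
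\leq q\,h\int_1^{\infty}\frac{dt}{t^{q}}=\frac{q}{q-1}\,h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of necessity]
Let $u$ be a positive solution, and assume, as we may, that
$\omega=u^q\sigma\neq0$. We first check that $u\geq c\,m_a$, as in
\cite[Lemma 3.1]{GSV}. Take a compact set $K\ni o$ with $\omega(K)>0$ and a
precompact domain $U\supset K$. On $\overline U$, the function $u$ has a
positive lower bound. For $x\notin U$, the Harnack inequality for $G(x,\cdot)$
in $U$ gives $u(x)\geq\int_KG(x,y)\,d\omega(y)\geq c\,G(x,o)$.

Since $m_r\leq m_a$ for $r\geq a$, Lemma \ref{dom} applies to every function
$h=c\,m_r$ with the same $c$. Hence
\begin{equation}\label{test}
G(m_r^{q}\sigma)\leq C\,m_r\qquad\text{for all }r\geq a,
\end{equation}
with $C$ independent of $r$. This uniformity replaces the Moser iteration of
\cite{GSV}. Indeed, $m_r=1/r$ on $A_r$ and $m_r\leq1/r$ on $M$, so
\eqref{test} gives $r^{-q}G(\mathbf{1}_{A_r}\sigma)\leq C/r$, which is
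\eqref{l2}.

Next, by the symmetry of $G$ and by \eqref{test} with $r=a$,
\[
\int_M m_r\,m_a^{q}\,d\sigma=\int_M G(m_a^{q}\sigma)\,d\lambda_r
\leq C\int_M G(o,y)\,d\lambda_r(y)=C\,m_r(o)\leq\frac{C}{r}.
\]
Multiply by $r$ and let $r\to\infty$. Since $r\,m_r\uparrow1$, we obtain
\eqref{l1}.
\end{proof}

\begin{proof}[Proof of sufficiency]
Assume \eqref{l1}, \eqref{l2} and \eqref{3G}. Fix $x\in M$ and define
$\rho\geq a$ by
\[
1/\rho=\min\big(2\kappa\,G(x,o),\,1/a\big),
\]
so that $1/\rho\leq C\,m_a(x)$. If $a<r<\rho$ and $y\in A_r$, then
$G(y,o)>1/\rho=2\kappa G(x,o)$, and \eqref{3G} with $z=o$ forces
$G(x,y)\leq2\kappa G(x,o)=1/\rho$. We use this bound for $r<\rho$ and
\eqref{l2} for $r>\rho$. Since
$m_a^{q}=q\int_a^{\infty}\mathbf{1}_{A_r}\,r^{-q-1}dr$, we get
\begin{align*}
G(m_a^{q}\sigma)(x)
&=q\int_a^{\infty}G(\mathbf{1}_{A_r}\sigma)(x)\,\frac{dr}{r^{q+1}}
\leq\frac{q}{\rho}\int_a^{\rho}\sigma(A_r)\,\frac{dr}{r^{q+1}}
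+C\int_\rho^{\infty}\frac{dr}{r^{2}}\\
&\leq\frac1\rho\left(\int_M m_a^{q}\,d\sigma+C\right)\leq C\,m_a(x).
\end{align*}
Thus a small multiple of $m_a$ is a positive solution of \eqref{int}.
\end{proof}

\end{document}
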